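\documentclass{llncs}
\title{Mal'tsev MinCSP Has a Constant-Factor Fixed-Parameter Approximation Exactly in the Majority Case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\newtheorem{cclaim}{Claim}
\usepackage{amsmath,amssymb}

\begin{document}
\maketitle

\begin{abstract}
Suppose that a system of linear equations over a finite ring, with two
variables in each equation, becomes solvable when $k$ equations are
discarded. Can one find, in time $f(k)n^{O(1)}$, an assignment that
violates only $O(k)$ equations? The answer depends on the ring, and
Dabrowski, Jonsson, Ordyniak, Osipov and Wahlstr\"om asked for a
classification. We give one, and it covers every finite constraint language
with a Mal'tsev polymorphism. If the core of the language has a majority
polymorphism, a constant-factor approximation can be computed
deterministically in time $2^{O(k)}n^{O(1)}$. Otherwise no fixed-parameter
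algorithm achieves a constant factor, unless FPT${}={}$W[1].
\end{abstract}

\section{Introduction}
Fix a finite ring $\mathcal R$. Given a system of equations $ax+by=c$ over
$\mathcal R$, can it be made solvable by discarding at most $k$ equations?
This problem is called Min-2-Lin$(\mathcal R)$. Over $\mathbb Z_2$ it
reduces to Almost 2-SAT, which Razgon and O'Sullivan \cite{RO} proved to be
fixed-parameter tractable (FPT). Over $\mathbb Z_6$ it is W[1]-hard
\cite{D1}, so in general one has to accept an approximate answer. Dabrowski,
Jonsson, Ordyniak, Osipov and Wahlstr\"om \cite{D2} asked which finite
commutative rings admit an FPT approximation within a constant factor. They
proposed the question as a step towards classifying the problems
MinCSP$(\Gamma)$, in which the constraints come from an arbitrary finite
language $\Gamma$. Their upper and lower bounds do not meet, and to our
knowledge the question has remained open.

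We answer it for all finite rings, commutative or not. More generally, we
classify MinCSP$(\Gamma)$ for all finite languages with a Mal'tsev
polymorphism. These also include unique games and coset constraints over
finite groups. The dividing line is the existence of a majority polymorphism
of the core (Theorem \ref{main}). For a ring, this is the existence of a map
$\mu:\mathcal R^2\to\mathcal R$ such that
\begin{equation}\label{mu}
\mu(ra,rb)=r\mu(a,b),\qquad \mu(1,0)=\mu(0,1)=0,\qquad \mu(1,1)=1
\end{equation}
for all $r,a,b\in\mathcal R$.

\subsection{Overview of the algorithm}
We let each variable have its own domain, and we reduce the largest domain
size $s$ by one at a time. Each round multiplies the parameter by a
constant. At $s=2$ we have an instance of Almost 2-SAT.

Call a variable \emph{large} if its domain has $s$ elements. The Mal'tsev
operation lets us assume that each constraint on a large variable does one
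of three things: it copies a smaller variable into it, reads a proper
quotient of it, or ties it to another large variable by an isomorphism. The
main difficulty comes from cycles of isomorphisms. If the composition around
a cycle is $g\ne\mathrm{id}$, then the values on the cycle must be fixed by
$g$, unless the cycle is broken. We would like to record this restriction on
one edge of the cycle. However, a single deletion can break many cycles, and
an optimal assignment may then violate many of the recorded restrictions.

The places where we record them are the edges violated by a labelling of an
auxiliary unique game. The optimum of this game is not bounded in terms of
$k$, and we do not approximate it. We compute a labelling that is good
\emph{locally}: it violates few edges inside every region that has a small
boundary and is almost satisfiable.

Here we use the key idea of \cite{RO}. That algorithm compresses an
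oversized solution, guided by a lower bound obtained from a maximum flow. A
choice is \emph{neutral} if it leaves the bound unchanged. Branching occurs
only on choices that are not neutral, so every branch narrows a gap that is
initially $O(k)$. We apply this scheme to a flow from a partly known region
to the edges violated by the current labelling. It produces few candidate
sets of $O(k)$ violated edges. If the labelling is not locally good, one of
these sets can be compressed.

Once the cycles are dealt with, all isomorphisms are identities. We then
replace each large variable by its proper quotients together with one copy
confined to a proper subdomain. The subdomains are selected by minimum cut
computations. The majority operation allows the pieces to be put together
again.

\subsection{Related Work}
For Boolean languages, constant-factor FPT approximability was classified by
Bonnet, Egri and Marx \cite{BEM}; for the W[1]-hardness of the affine case
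see \cite{Even}. Exact fixed-parameter tractability was classified in
\cite{KKPW}. Unique games are FPT \cite{CCHPP,IWY}, and so is Min-2-Lin over
finite fields and over the integers \cite{D1}.

The closest earlier work is \cite{D2}. It gives constant-factor
approximations for the so-called Bergen rings, and thereby for chain rings,
principal ideal rings and all $\mathbb Z_m$. It rules them out for three
variables per equation and for rings that fail a Helly property. The best
ratios for $\mathbb Z_m$ were later determined in \cite{D3}. Our constants
are large and do not improve those ratios. Our contribution is the
classification.

Branching against a flow bound goes back, through \cite{RO}, to Chen, Liu
and Lu \cite{CLL} and to the important separators of Marx \cite{Marx}. Our
locally good labellings serve a purpose similar to that of shadow removal
\cite{MR} and of its extension to balanced subgraphs in \cite{D3}. The
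minimum cuts that select subdomains are the expansion moves of Boykov,
Veksler and Zabih \cite{BVZ}.

The hardness proof combines the standard encoding of polymorphisms by
constraints \cite{JCG}, the directed J\'onsson identities of \cite{KKMM},
and the inapproximability of Exact Cover \cite{LCLLZ}. A related necessary
condition for approximation in polynomial time is due to Dalmau, Krokhin and
Manokaran \cite{DKM}.

\subsection{Structure of the Paper}
Section 2 fixes the notation. Section 3 collects the facts about algebras
and cuts on which the algorithm rests. Section 4 computes locally good
labellings. Section 5 carries out the reduction of domains, proves the
matching hardness result and derives the classification of rings.

\section{Terminology}

\subsection{Languages and polymorphisms}
A \emph{language} $\Gamma$ is a finite set of relations over a finite
non-empty set $A$. An instance of MinCSP$(\Gamma)$ is a multiset of
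constraints, each requiring a tuple of variables to belong to a relation of
$\Gamma$. The \emph{cost} of an assignment is the number of constraints it
violates. We write $n$ for the size of the input.

An operation on $A$ is a \emph{polymorphism} of $\Gamma$ if every relation
of $\Gamma$ is closed under its coordinatewise application. A
\emph{Mal'tsev} operation $p$ and a \emph{majority} operation $m$ are
ternary operations satisfying
\[
p(x,y,y)=p(y,y,x)=x,\qquad m(x,x,y)=m(x,y,x)=m(y,x,x)=x.
\]

A language is a \emph{core} if all its unary polymorphisms are permutations.
For any $\Gamma$, take a unary polymorphism $e$ with the smallest image.
Replacing $e$ by a power, we may assume $e\circ e=e$. The restriction of
$\Gamma$ to $e(A)$ is a core, called \emph{the core of} $\Gamma$. Applying
$e$ to an assignment does not increase its cost, so $\Gamma$ and its core
define equivalent problems. If $p$ is a Mal'tsev polymorphism of $\Gamma$,
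then $e\circ p$ restricts to a Mal'tsev polymorphism of the core.

\subsection{Sorts and unique games}
A \emph{sort} is a finite non-empty set equipped with a Mal'tsev operation
$p$ and a majority operation $m$. A \emph{subsort} is a non-empty subset
closed under both. In particular, every singleton is a subsort.
Homomorphisms, congruences and quotients are taken with respect to $p$ and
$m$. A quotient of a sort is again a sort.

\begin{definition}
An \emph{$s$-instance} consists of variables $v$, each ranging over a sort
$D_v$ with $|D_v|\le s$, and a multiset of constraints $(u,v)\in R$, where
$R\subseteq D_u\times D_v$ is closed under $p$ and $m$. We allow $u=v$ and
$R=\emptyset$. A variable $v$ is \emph{large} if $|D_v|=s$ and \emph{small}
otherwise.
\end{definition}

\begin{definition}
An $s$-instance is \emph{normal} if every constraint containing a large
variable has the form $v=h(u)$, where $u\ne v$ and $h:D_u\to D_v$ is an
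injective or surjective homomorphism. Such a constraint is
\begin{itemize}
\item an \emph{edge} if $u$ and $v$ are large (then $h$ is an isomorphism);
\item an \emph{inlet} at $v$ if $u$ is small (then $h$ is injective);
\item an \emph{outlet} at $u$ if $v$ is small (then $h$ is surjective).
\end{itemize}
The large variables and the edges form the undirected \emph{graph of the
instance}. A normal instance is \emph{flat} if every edge joins two
variables of the same sort and its map $h$ is the identity.
\end{definition}

Graphs may have parallel edges. A \emph{unique game} is a loopless graph $G$
with a non-empty set of labels at each vertex and, on each edge, a bijection
between the label sets of its ends. A labelling \emph{violates} an edge if
the labels of its ends do not correspond under that bijection.

\begin{definition}
A \emph{region} of a unique game is a pair $(W,\rho)$, where $W$ is a set of
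vertices and $\rho$ is a labelling of $W$. Its \emph{defect} is the number
of edges leaving $W$ plus the number of edges of $G[W]$ violated by $\rho$.
A labelling $\chi$ of $G$ is \emph{$K$-good} if, for every region $(W,\rho)$
of defect $b\le K$, it violates at most $3b$ edges of $G[W]$.
\end{definition}

\subsection{Approximations and reductions}
A \emph{$c$-approximation} receives an instance $I$ and an integer $k\ge0$.
It returns an assignment of cost at most $ck$, or answers `NO'. It may
answer `NO' only if every assignment has cost greater than $k$. Constants
hidden in $O(\cdot)$ may depend on $\Gamma$ or $s$.

\begin{definition}
A \emph{reduction} maps $(I,k)$, in time $2^{O(k)}n^{O(1)}$, to a pair
$(I',k')$ with $I'$ of size $n^{O(1)}$ and $k'=O(k)$, such that:
\begin{itemize}
\item[(R1)] if $I$ has an assignment of cost at most $k$, then $I'$ has one
of cost at most $k'$;
\item[(R2)] any assignment of $I'$ can be turned in polynomial time into an
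assignment of $I$ of no greater cost.
\end{itemize}
\end{definition}

If the target of a reduction has a constant-factor approximation running in
time $2^{O(k)}n^{O(1)}$, then so does its source.

We use three published results as black boxes.
\begin{itemize}
\item[(F1)] Given a 2-CNF formula, possibly with repeated clauses, one can
find an assignment falsifying at most $k$ clauses, or decide that there is
none, in time $15^kn^{O(1)}$ \cite{RO}.
\item[(F2)] Given a unique game with at most $s$ labels per vertex, one can
find a labelling violating at most $k$ edges, or decide that there is none,
in time $s^{2k}n^{O(1)}$ \cite{IWY}. (Within a connected component all label
sets have the same size, and components can be solved separately.)
\item[(F3)] For every constant $r\ge1$, the following problem is W[1]-hard
with parameter $k$ \cite{LCLLZ}. Given a family $\mathcal S$ of subsets of a
set $U$, distinguish the case where $U$ is a disjoint union of at most $k$
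members of $\mathcal S$ from the case where $U$ is not a union of at most
$rk$ members.
\end{itemize}

\section{Sorts and separators: related theorems}

\subsection{Basic Lemmas}
The three lemmas in this subsection are classical (see \cite{BP,Pixley}). We
include their short proofs.

\begin{lemma}\label{pairs}
Let $R\subseteq D_1\times\dots\times D_r$ be closed under majority
operations on the $D_i$, and let $a\in D_1\times\dots\times D_r$. If for all
$i,j$ some tuple of $R$ agrees with $a$ in coordinates $i$ and $j$, then
$a\in R$.
\end{lemma}

{\bf Proof.} We show by induction on $|J|$ that, for every set $J$ of
coordinates, some tuple of $R$ agrees with $a$ on $J$. For $|J|\le2$ this is
the assumption. Otherwise take distinct $j_1,j_2,j_3\in J$ and three tuples
of $R$ that agree with $a$ on $J\setminus\{j_1\}$, $J\setminus\{j_2\}$ and
$J\setminus\{j_3\}$, respectively. Their majority agrees with $a$ on $J$.
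$\blacksquare$

\begin{lemma}\label{rect}
Let $D,D'$ be sorts and let $R\subseteq D\times D'$ be non-empty and closed
under $p$ and $m$. There are subsorts $B\subseteq D$ and $B'\subseteq D'$, a
sort $C$, and surjective homomorphisms $f:B\to C$ and $f':B'\to C$ such that
$R=\{(a,b)\in B\times B': f(a)=f'(b)\}$.
\end{lemma}

{\bf Proof.} Let $B,B'$ be the projections of $R$. If $(a,b)$, $(a',b)$ and
$(a',b')$ belong to $R$, then applying $p$ gives $(a,b')\in R$. Hence $R$,
viewed as a bipartite graph between $B$ and $B'$, is a disjoint union of
complete bipartite graphs. Having a common neighbour is therefore an
equivalence relation $\theta$ on $B$. It is a congruence because $R$ is
closed under the operations. Put $C=B/\theta$, let $f$ be the quotient map,
and let $f'(b)$ be the class formed by the neighbours of $b$. Closure of $R$
also shows that $f'$ is a homomorphism. $\blacksquare$

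A \emph{J\'onsson chain} of $\Gamma$ is a sequence $t_1,\dots,t_\ell$ of
ternary polymorphisms, $\ell\ge1$, satisfying
\begin{align*}
&t_1(x,x,y)=x, && t_i(x,y,y)=t_{i+1}(x,x,y)\quad(i<\ell),\\
&t_\ell(x,y,y)=y, && t_i(x,y,x)=x\quad(i\le\ell).
\end{align*}

\begin{lemma}\label{chain}
A language with a Mal'tsev polymorphism $p$ and a J\'onsson chain has a
majority polymorphism.
\end{lemma}

{\bf Proof.} A chain of length one is a majority operation. If $\ell\ge2$,
put
\[
t(x,y,z)=p\bigl(t_1(x,y,z),\,t_1(x,z,z),\,t_2(x,y,z)\bigr).
\]
Then $t(x,y,x)=x$, $t(x,x,z)=t_1(x,x,z)$ and $t(x,z,z)=t_2(x,z,z)$. So
$t,t_3,\dots,t_\ell$ is a shorter chain. $\blacksquare$

\subsection{Smallest Separators and Neutral Vertices}
Let $S,T$ be disjoint non-empty vertex sets of an undirected graph. Write
$d(X)$ for the number of edges leaving a vertex set $X$. An
\emph{$(S,T)$-side} is a set that contains $S$ and is disjoint from $T$. Let
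$\lambda(S,T)$ be the least value of $d$ on an $(S,T)$-side. By Menger's
theorem, this is the largest number of edge-disjoint paths from $S$ to $T$.

\begin{definition}
A vertex $v\notin T$ is \emph{neutral} for $(S,T)$ if
$\lambda(S\cup\{v\},T)=\lambda(S,T)$. We denote the set of neutral vertices
by $N(S,T)$, and the number of edges between $N(S,T)$ and $T$ by
$\iota(S,T)$.
\end{definition}

\begin{lemma}\label{neutral}
The set $N=N(S,T)$ is an $(S,T)$-side with $d(N)=\lambda(S,T)$. In
particular, $\iota(S,T)\le\lambda(S,T)$. If $v\notin N\cup T$ has a
neighbour in $N$, then $\lambda+\iota$ is strictly greater at each of
$(S\cup\{v\},T)$ and $(S,T\cup\{v\})$ than at $(S,T)$.
\end{lemma}

{\bf Proof.} Call an $(S,T)$-side $X$ \emph{optimal} if $d(X)=\lambda(S,T)$.
If $X$ is optimal and $Y$ is any $(S,T)$-side, then $d(X\cap Y)\ge d(X)$.
Submodularity of $d$ then gives
\begin{equation}\label{sub}
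d(X\cup Y)\le d(Y).
\end{equation}
A vertex is neutral exactly when it belongs to some optimal side. Hence $N$
is the union of the optimal sides, and it is optimal by (\ref{sub}).

Adding $v$ to $S$ increases $\lambda$, since $v$ is not neutral. Put
$N'=N(S\cup\{v\},T)$. By (\ref{sub}), $N\cup N'$ is an optimal
$(S\cup\{v\},T)$-side. So $N\subseteq N'$, and $\iota$ does not decrease.

After adding $v$ to $T$, the set $N$ is still a side, and every new side is
an old one. So $\lambda$ and $N$ do not change. An edge from $N$ to $v$ now
contributes to $\iota$, which therefore increases. $\blacksquare$

\subsection{Confining large variables to proper subsorts}
The next theorem says that, as far as edges and inlets are concerned, the
large variables of a flat instance can be made small. Outlets are handled in
Section 5.

\begin{theorem}\label{confine}
Given a flat $s$-instance with $s\ge2$, one can choose in polynomial time a
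proper subsort $\beta(v)\subset D_v$ for every large variable $v$ so that
the following holds. For every assignment $\tau$ of cost at most $k$ there
is an assignment $\tau^\circ$ that agrees with $\tau$ on the small
variables, satisfies $\tau^\circ(v)\in\beta(v)$ for all large $v$, and
violates at most $(2^{s+1}+1)k$ edges and inlets.
\end{theorem}

{\bf Proof.} Given a choice $\beta$, call an edge $uv$ \emph{discordant} if
$\beta(u)\ne\beta(v)$. Call an inlet $v=h(u)$ \emph{discordant} if
$\beta(v)\ne h(D_u)$. All variables in a connected component of the graph of
the instance have the same sort $D$. A \emph{move} takes a subset $Q$ of
such a component and a proper subsort $B\subset D$, and resets $\beta$ to
$B$ on $Q$.

For a fixed component and a fixed $B$, a set $Q$ minimizing the resulting
number of discordant constraints can be found by one minimum cut computation
\cite{BVZ}. Indeed, the contribution of an inlet depends on the membership
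of one variable in $Q$. The contribution of an edge $uv$ depends on the
membership of two, and it is submodular because
\[
[\beta(u)\ne\beta(v)]\le[\beta(u)\ne B]+[B\ne\beta(v)].
\]
Start with arbitrary singletons and apply moves as long as some move reduces
the number of discordant constraints. This takes polynomial time. Let
$\beta$ be the result.

Now let $\tau$ have cost at most $k$. Call a large variable $v$ \emph{bad}
if $\tau(v)\notin\beta(v)$. Partition the bad variables into \emph{groups}
according to their component and their value under $\tau$. For a group $Q$,
consider the edges and inlets that contain a variable of $Q$. Let $X_Q$
consist of those violated by $\tau$, and let $Y_Q$ consist of those that are
satisfied by $\tau$ and discordant.

\begin{cclaim}\label{groups}
An edge or inlet that contains a variable of $Q$ and does not belong to
$X_Q\cup Y_Q$ is an edge with both ends in $Q$. Moreover,
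$|Y_Q|\le2^s|X_Q|$.
\end{cclaim}

{\bf Proof.} Let $a$ be the value of $\tau$ on $Q$ and let $v\in Q$, so that
$a\notin\beta(v)$. A satisfied inlet $v=h(u)$ has $a\in h(D_u)$, so it is
discordant. A satisfied edge $uv$ with $u\notin Q$ has
$\tau(u)=a\in\beta(u)$, so it is discordant too. This proves the first
statement.

Consider a move that resets $\beta$ to $B$ on $Q$. Afterwards no edge inside
$Q$ is discordant. By the first statement, only members of $X_Q$ can become
discordant. The move is not an improvement, so at most $|X_Q|$ members of
$Y_Q$ cease to be discordant. On the other hand, each member of $Y_Q$ ceases
to be discordant for some $B$. For an inlet $v=h(u)$ take $B=h(D_u)$, for an
edge leading to $u\notin Q$ take $B=\beta(u)$, and for an edge inside $Q$
take any $B$. There are at most $2^s$ choices of $B$. $\square$

Fix one element in each subsort. For a bad variable $v$, let $\tau^\circ(v)$
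be the fixed element of $\beta(v)$. Elsewhere let $\tau^\circ=\tau$.
Consider an edge or inlet that is satisfied by $\tau$ and lies in no $Y_Q$.
By Claim \ref{groups}, either it contains no bad variable, or it is an edge
between two bad variables with the same subsort. In both cases $\tau^\circ$
satisfies it. Each constraint lies in at most two of the sets $X_Q$, so
$\tau^\circ$ violates at most $k+\sum_Q|Y_Q|\le k+2^s\cdot2k$ edges and
inlets. $\blacksquare$

\section{Algorithm for good labellings and its analysis}

\subsection{The algorithm}
Let $G$ be a unique game and $H$ a set of its edges. The graph $G_H$ is
obtained from $G$ by adding a vertex $z$ and, for each $e\in H$, one edge
from an arbitrary end of $e$ to $z$. We call this new edge the \emph{marker}
of $e$. In the following procedure, $\lambda$ and $N$ refer to $G_H$.

\medskip
{\small\noindent
$\textsc{Grow}(S,T,t)$\\
{\bf Input:} Disjoint non-empty vertex sets $S,T$ of $G_H$ with $z\in T$,
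and an integer $t\ge1$.\\
{\bf Output:} A family of subsets of $H$.
\begin{enumerate}
\item {\bf if} $\lambda(S,T)\ge t$ {\bf then}
\begin{itemize}
\item[1.1] Find $t$ edge-disjoint paths from $S$ to $T$, each meeting $T$
only at its end.
\item[1.2] Let $Z$ consist of the edges of $H$ whose markers lie on these
paths.
\item[1.3] Return $\{Z\}$.
\end{itemize}
\item {\bf if} every edge leaving $N(S,T)$ ends in $T$ {\bf then} return
$\emptyset$.
\item Choose $v\notin N(S,T)\cup T$ with a neighbour in $N(S,T)$.
\item Return
$\textsc{Grow}(S\cup\{v\},T,t)\cup\textsc{Grow}(S,T\cup\{v\},t)$.
\end{enumerate}

\noindent
$\textsc{FindLabelling}(G,K)$\\
{\bf Input:} A unique game $G$ with at most $s$ labels per vertex, and an
integer $K\ge0$.\\
{\bf Output:} A $K$-good labelling of $G$.
\begin{enumerate}
\item Let $\chi$ be any labelling.
\item Let $H$ be the set of edges violated by $\chi$, and construct $G_H$.
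\item {\bf for} each vertex $w$ of $G$, each $b\in\{0,\dots,K\}$ and each
$Z\in\textsc{Grow}(\{w\},\{z\},3b+1)$ {\bf do}
\begin{itemize}
\item[3.1] Use (F2) to look for a labelling $\chi'$ that violates at most
$2b$ edges of the game $G-(H\setminus Z)$.
\item[3.2] {\bf if} $\chi'$ is found and $|Z|>2b$ {\bf then} set
$\chi\leftarrow\chi'$ and go to Step 2.
\end{itemize}
\item Return $\chi$.
\end{enumerate}
}

\subsection{Correctness Proof}

\begin{lemma}\label{grow}
Let $w\in W\subseteq V(G)$, where $G[W]$ is connected, at most $b$ edges of
$G$ leave $W$, and $G[W]$ contains at least $t$ edges of $H$. Then
$\textsc{Grow}(\{w\},\{z\},t)$ contains a set $Z$ such that $|Z|\ge t-b$ and
at most $b$ edges of $Z$ have no end in $W$.
\end{lemma}

{\bf Proof.} On Step 4, follow the first call if $v\in W$ and the second
call otherwise. This maintains $S\subseteq W$ and $T\cap W=\emptyset$. As
$S\cup T$ grows, we eventually reach a call that returns on Step 1 or on
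Step 2.

Suppose it returns on Step 2. Since $G[W]$ is connected, contains $S$ and
avoids $T$, we have $W\subseteq N(S,T)$. Then at least $t$ markers leave
$N(S,T)$. By Lemma \ref{neutral}, $\lambda(S,T)\ge t$, so the call would
have returned on Step 1.

Thus the call finds $t$ edge-disjoint paths starting in $W$. At most $b$ of
them use an edge of $G$ that leaves $W$. Each of the others stays in $W$
until its last edge, which is a marker attached to a vertex of $W$. Each
path contains at most one marker, and both statements follow.
$\blacksquare$

\begin{theorem}\label{correct}
$\textsc{FindLabelling}(G,K)$ terminates and returns a $K$-good labelling.
\end{theorem}

{\bf Proof.} A labelling adopted on Step 3.2 violates at most
$|H\setminus Z|+2b<|H|$ edges of $G$. Hence Step 2 is performed at most
$|E(G)|+1$ times.

Let $\chi$ be the returned labelling and let $H$ be its set of violated
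edges. Suppose that some region $(W,\rho)$ has defect $b\le K$, while $G[W]$
contains more than $3b$ edges of $H$. Both the defect and the number of
these edges are sums over the components of $G[W]$. We may therefore pass to
a component and assume that $G[W]$ is connected.

Take $w\in W$ and apply Lemma \ref{grow} with $t=3b+1$. It shows that the
last execution of Step 3 considers, for this value of $b$, a set $Z$ with
$|Z|\ge2b+1$ in which at most $b$ edges have no end in $W$.

Consider the labelling that equals $\rho$ on $W$ and $\chi$ elsewhere, in
the game $G-(H\setminus Z)$. It violates at most $b$ edges with an end in
$W$, by the definition of the defect. A violated edge with no end in $W$
belongs to $H$, and hence to $Z$, so there are at most $b$ such edges. Thus
Step 3.1 succeeds and Step 3.2 returns to Step 2. This contradicts the
choice of $\chi$. $\blacksquare$

\subsection{Evaluation of the runtime}

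\begin{theorem}\label{time}
$\textsc{FindLabelling}(G,K)$ runs in time $(64s^4)^Kn^{O(1)}$.
\end{theorem}

{\bf Proof.} Define the \emph{gap} of a call $\textsc{Grow}(S,T,t)$ to be
$2t-\lambda(S,T)-\iota(S,T)$. Initially it is at most $2t$. It is positive
whenever the call branches, since then $\iota(S,T)\le\lambda(S,T)<t$. By
Lemma \ref{neutral}, it decreases in both recursive calls. The search tree
therefore has depth at most $2t$ and at most $4^t$ leaves. The work at each
node consists of polynomially many maximum flow computations.

For given $w$ and $b$, Step 3 thus examines at most $4^{3b+1}$ sets, and
spends time $s^{4b}n^{O(1)}$ on each. Sum over $w$ and $b\le K$, and
multiply by the bound $|E(G)|+1$ on the number of executions of Step 3.
$\blacksquare$

\section{Fixed-Parameter Approximability of Mal'tsev MinCSP}
We first prove the algorithmic half of the classification and then the
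hardness half.

\begin{theorem}\label{algo}
If $\Gamma$ has a Mal'tsev polymorphism and a majority polymorphism, then
MinCSP$(\Gamma)$ has a deterministic constant-factor approximation running
in time $2^{O(k)}n^{O(1)}$.
\end{theorem}

{\bf Proof.} Fix $s\ge3$. The following three claims together reduce
$s$-instances to $(s-1)$-instances. By a \emph{false constraint} we mean the
empty relation imposed on a new variable whose sort has one element.

\begin{cclaim}\label{normal}
There is a reduction from $s$-instances to normal $s$-instances.
\end{cclaim}

{\bf Proof.} Consider a constraint $(u,v)\in R$. If $R=\emptyset$, replace
it by a false constraint. Otherwise take $B,B',C,f,f'$ from Lemma
\ref{rect}. Introduce new variables $u',v',w$ of sorts $B,B',C$, and replace
the constraint by
\[
u=u',\qquad w=f(u'),\qquad w=f'(v'),\qquad v=v',
\]
where the first and last constraints are given by the inclusion maps. The
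new instance is normal. Values of $u$ and $v$ extend to a solution of these
four constraints exactly when they satisfy $R$. Hence (R1) holds with
$k'=4k$, and (R2) holds by restricting the assignment. $\square$

\begin{cclaim}\label{flat}
There is a reduction from normal $s$-instances to flat $s$-instances.
\end{cclaim}

{\bf Proof.} Let $I$ be normal. We define a unique game $G$. Its vertices
are the pairs $(v,g)$, where $v$ is a large variable and $g$ is an
automorphism of $D_v$ other than the identity. The labels of $(v,g)$ are the
elements \emph{moved} by $g$. For each edge $v=h(u)$ of $I$ and each vertex
$(u,g)$, we join $(u,g)$ to $(v,hgh^{-1})$ and call this a \emph{lift} of
the edge. Its bijection is the restriction of $h$, which maps the elements
moved by $g$ onto those moved by $hgh^{-1}$. Each edge has fewer than $s!$
lifts.

Put $K=s!\,k$ and compute a $K$-good labelling $\chi$ of $G$, using Theorems
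\ref{correct} and \ref{time}. For every edge $v=h(u)$ of $I$ that has a lift
violated by $\chi$, \emph{select} one such lift, say the one at $(u,g)$. Let
$B$ be the set of fixed points of $g$. If $B=\emptyset$, replace the edge by
a false constraint. Otherwise $B$ is a proper subsort of $D_u$. In that case
introduce a variable $y$ of sort $B$, and replace the edge by the two inlets
$u=y$ and $v=h(y)$. Call the resulting normal instance $I'$.

We show that the isomorphisms along any closed walk in the graph of $I'$
compose to the identity. Suppose that a closed walk starting at $v$ gives
$g\ne\mathrm{id}$. Lift the walk to $G$, starting at $(v,g)$. The lifted
walk ends at $(v,ggg^{-1})=(v,g)$, and $\chi$ violates none of its edges.
Hence $g$ fixes the label $\chi(v,g)$. This is impossible, because every
label of $(v,g)$ is moved by $g$.

It follows that, in each component, we can identify all sorts with the sort
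of one variable by transporting along walks. This turns every edge into an
equality, and so makes $I'$ flat.

The constraints that replace an edge imply that edge, which gives (R2). For
(R1), let $\tau$ be an assignment of $I$ of cost at most $k$. Put
\[
W=\{(v,g): g(\tau(v))\ne\tau(v)\},\qquad \rho(v,g)=\tau(v).
\]
If $\tau$ satisfies an edge, then each of its lifts either has no end in
$W$, or has both ends in $W$ and is satisfied by $\rho$. So $(W,\rho)$ is a
region of defect at most $K$, and at most $3K$ selected lifts lie in $G[W]$.

Consider a replaced edge $v=h(u)$ that is satisfied by $\tau$ and whose
selected lift, at $(u,g)$, does not lie in $G[W]$. Then $(u,g)\notin W$, so
$g$ fixes $\tau(u)$. Setting $y=\tau(u)$ satisfies both new inlets. Give the
other new variables arbitrary values. The resulting assignment of $I'$ has
cost at most $k'=2(k+3K)$. $\square$

\begin{cclaim}\label{shrink}
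There is a reduction from flat $s$-instances to $(s-1)$-instances.
\end{cclaim}

{\bf Proof.} Let $I$ be flat, and let $\beta$ be given by Theorem
\ref{confine}. Throughout this proof, $\theta$ and $\theta'$ range over the
congruences of the relevant sort other than equality.

The instance $I'$ keeps the small variables and the constraints among them.
Each large variable $v$ is replaced by a variable $v^\circ$ of sort
$\beta(v)$ and by variables $v^\theta$ of sorts $D_v/\theta$. All these
sorts have fewer than $s$ elements. The remaining constraints are as
follows.
\begin{enumerate}
\item[(a)] For each large $v$ and all $\theta,\theta'$, the classes
$v^\theta$ and $v^{\theta'}$ must intersect. We take as many copies of this
constraint as $I$ has constraints.
\item[(b)] An edge $uv$ gives $u^\circ=v^\circ$, and $u^\theta=v^\theta$ for
every $\theta$.
\item[(c)] An inlet $v=h(u)$ gives $v^\circ=h(u)$, and
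$v^\theta=h(u)/\theta$ for every $\theta$.
\item[(d)] An outlet $v=h(u)$ gives $v=\bar h(u^\theta)$, where $\theta$ is
the kernel of $h$ and $\bar h:D_u/\theta\to D_v$ is induced by $h$. The
kernel is not equality, since $v$ is small.
\end{enumerate}
The relation in (a) is a homomorphic image of $D_v$. Every other relation
states that two homomorphisms into a common sort take equal values. So all
of them are closed under $p$ and $m$, and $I'$ is an $(s-1)$-instance.

For (R1), let $\tau$ have cost at most $k$, and take $\tau^\circ$ from
Theorem \ref{confine}. Keep the values of the small variables, and set
$v^\theta=\tau(v)/\theta$ and $v^\circ=\tau^\circ(v)$. All constraints (a)
hold. At most $(2^{s+1}+1)k$ constraints containing a variable $v^\circ$ are
violated. Every other violated constraint comes from a constraint violated
by $\tau$. A sort has at most $s^s$ congruences, so we may take
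$k'=(s^s+2^{s+1}+1)k$.

For (R2), let $\tau'$ be an assignment of $I'$. If it violates a constraint
(a), then no assignment of $I$ has greater cost, and we return any of them.
Otherwise call a constraint of $I$ \emph{intact} if $\tau'$ satisfies all
constraints of $I'$ that come from it. The number of constraints that are
not intact is at most the cost of $\tau'$. It therefore suffices to satisfy
all intact constraints.

Keep the values of the small variables. Let $C$ be a connected component of
the graph formed by the large variables and the intact edges, and let $D$ be
its sort. By (b), the value $\tau'(v^\circ)$ is the same for all $v\in C$,
and so is each class $a_\theta=\tau'(v^\theta)$. We give all variables of
$C$ a common value $a\in D$, chosen as follows.
\begin{itemize}
\item If there is an intact inlet at some $v\in C$, put $a=\tau'(v^\circ)$.
By (c), this value satisfies every intact inlet at a variable of $C$, and it
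lies in every $a_\theta$.
\item Otherwise let $a$ be any element that lies in every $a_\theta$. Such
an element exists by (a) and Lemma \ref{pairs}, applied to the relation
$\{(x/\theta)_\theta : x\in D\}$.
\end{itemize}
In both cases $a/\theta=a_\theta$ for all $\theta$, so the intact outlets
hold by (d). The intact edges hold because the assignment is constant on
$C$. $\square$

Now let $I$ be an instance of MinCSP$(\Gamma)$. The two polymorphisms make
$A$ a sort. Replace each constraint of arity $r$ by its $r^2$ projections
onto pairs of coordinates. By Lemma \ref{pairs}, their conjunction is
equivalent to the constraint. This is a reduction to $|A|$-instances.
Applying Claims \ref{normal}--\ref{shrink} for $s=|A|,\dots,3$, we reach a
2-instance after a constant number of reductions.

Represent each variable of the 2-instance by a Boolean variable. If its sort
has one element, let both truth values denote that element. For each
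constraint and each pair of truth values that it forbids, write the 2-clause
excluding that pair. The number of falsified clauses equals the number of
violated constraints, so (F1) completes the algorithm. $\blacksquare$

The hardness result does not require a Mal'tsev polymorphism.

\begin{theorem}\label{hard}
Let $\Gamma$ be a core with no J\'onsson chain. Unless FPT${}={}$W[1],
MinCSP$(\Gamma)$ has no $c$-approximation running in time $f(k)n^{O(1)}$,
for any constant $c$ and computable function $f$.
\end{theorem}

{\bf Proof.} A \emph{table} of arity $j$ is a family of variables indexed by
$A^j$. An assignment turns a table into an operation on $A$. The
\emph{polymorphism constraints} of the table state that this operation is a
polymorphism: for each $R\in\Gamma$ and each sequence of $j$ tuples of $R$,
the coordinatewise image of these tuples must belong to $R$. A unary table
has $M=\sum_{R\in\Gamma}|R|$ such constraints. Here $M\ge1$, since a core
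with $M=0$ has one element and hence has a J\'onsson chain.

Suppose that a $c$-approximation exists, with $c$ a positive integer. Let
$(U,\mathcal S,k)$ be an instance of the problem in (F3) with $r=c|A|^2M$.
We may assume that every element of $U$ lies in some member of $\mathcal S$.
Put $k'=|A|^2Mk$.

Create a unary table $g$, and a binary table $q_S$ for each
$S\in\mathcal S$. For each $u\in U$, let $S_1,\dots,S_\ell$ be the sets
containing $u$, and create ternary tables $t^u_1,\dots,t^u_\ell$. For all
$a,b\in A$, identify variables as follows:
\begin{align*}
&t^u_1(a,a,b)=g(a), && t^u_i(a,b,b)=t^u_{i+1}(a,a,b)\quad(i<\ell),\\
&t^u_\ell(a,b,b)=g(b), && t^u_i(a,b,a)=q_{S_i}(a,b)\quad(i\le\ell).
\end{align*}
Include $ck'+1$ copies of the polymorphism constraints of $g$ and of every
$t^u_i$. Finally, for each $S\in\mathcal S$ and $a,b\in A$, let $g_{S,a,b}$
be the unary table obtained from $g$ by putting the variable $q_S(a,b)$ in
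place of $g(a)$. Include one copy of its polymorphism constraints, and say
that these constraints \emph{belong to} $S$. Exactly $|A|^2M$ constraints
belong to each set.

Assume that $U$ is a disjoint union of at most $k$ chosen sets. Let $g$ be
the identity. Let $q_S$ be the second projection if $S$ is chosen, and the
first projection otherwise. If $S_j$ is the chosen set containing $u$, let
$t^u_i$ be the first, second or third projection according as $i<j$, $i=j$
or $i>j$. This respects all identifications. Only constraints belonging to
chosen sets can be violated, so the cost is at most $k'$.

Conversely, consider an assignment of cost at most $ck'$. Then $g$ and all
$t^u_i$ are polymorphisms. Since $\Gamma$ is a core, $g$ is a permutation.
Its inverse is a power of $g$, and hence a polymorphism. After applying this
inverse to all values, we may assume that $g$ is the identity.

Call $S$ \emph{active} if some constraint belonging to it is violated. At
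most $ck'=rk$ sets are active. If $S$ is not active, then $g_{S,a,b}$ is a
permutation fixing every element other than $a$. Hence $q_S(a,b)=a$ for all
$a,b$. If some $u$ lay in no active set, then $t^u_1,\dots,t^u_\ell$ would
be a J\'onsson chain. So the active sets cover $U$.

Thus the $c$-approximation, run with parameter $k'$, distinguishes the two
cases of (F3). $\blacksquare$

\begin{theorem}\label{main}
Let $\Gamma$ be a finite language over a finite domain, with a Mal'tsev
polymorphism.
\begin{enumerate}
\item If the core of $\Gamma$ has a majority polymorphism, then
MinCSP$(\Gamma)$ has a deterministic constant-factor approximation running
in time $2^{O(k)}n^{O(1)}$.
\item Otherwise MinCSP$(\Gamma)$ has no constant-factor FPT approximation,
unless FPT${}={}$W[1].
\end{enumerate}
\end{theorem}

{\bf Proof.} By Section 2.1, we may replace $\Gamma$ by its core, which also
has a Mal'tsev polymorphism. The first case is Theorem \ref{algo}. In the
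second case the core has no J\'onsson chain, by Lemma \ref{chain}, and
Theorem \ref{hard} applies. $\blacksquare$

We can now return to equations. Rings have an identity element, and
coefficients are written on the left.

\begin{corollary}
Let $\mathcal R$ be a finite ring. If some map
$\mu:\mathcal R^2\to\mathcal R$ satisfies (\ref{mu}), then
Min-2-Lin$(\mathcal R)$ has a constant-factor approximation running in time
$2^{O(k)}n^{O(1)}$. Otherwise it has no constant-factor FPT approximation,
unless FPT${}={}$W[1].
\end{corollary}

{\bf Proof.} The language of equations $ax+by=c$ is a core, because it
contains $x=c$ for every $c$. It has the Mal'tsev polymorphism $x-y+z$. By
Theorem \ref{main}, it suffices to show that it has a majority polymorphism
exactly when $\mu$ exists.

A majority polymorphism $m$ preserves the equations $y=rx$, so
$\mu(a,b)=m(0,a,b)$ satisfies (\ref{mu}). Conversely, given $\mu$, put
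$m(x,y,z)=x+\mu(y-x,z-x)$. By (\ref{mu}), $\mu(a,0)=\mu(0,a)=0$ and
$\mu(a,a)=a$, so $m$ is a majority operation. It commutes with every map
$x\mapsto rx+c$. Hence, if $ax_i+by_i=c$ for $i=1,2,3$, then
\[
a\,m(x_1,x_2,x_3)=m(c-by_1,\,c-by_2,\,c-by_3)=c-b\,m(y_1,y_2,y_3).
\]
Thus $m$ is a polymorphism. $\blacksquare$

As an example, let $\mathbb F$ be a finite field and let
$\mathcal R=\mathbb F[x,y]/(x^3,xy,y^3)$. This is a local ring in which the
annihilators of $x$ and $y$ are incomparable. It is isomorphic to the ring
of pairs of elements of $\mathbb F[z]/(z^3)$ with equal constant terms. On
$\mathbb F[z]/(z^3)$, let $m(a,b,c)=b$ if $b-c$ generates a strictly smaller
ideal than $a-b$, and let $m(a,b,c)=a$ otherwise. This is a majority
operation. It commutes with multiplication by any $r$, because a strict
inclusion between these ideals stays strict unless $ra=rb$. The constant
term of its value depends only on the constant terms of its arguments. So
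$m$ acts on $\mathcal R$ coordinatewise, and $\mu(a,b)=m(0,a,b)$ satisfies
(\ref{mu}). Hence this ring is on the approximable side.

Theorem \ref{hard} also has a consequence for arbitrary languages. A
J\'onsson chain implies congruence distributivity \cite{KKMM}. For a finite
language, this in turn implies a near-unanimity polymorphism \cite{Barto},
that is, one of arity at least three that returns $x$ whenever all but at
most one of its arguments equal $x$. Therefore, unless FPT${}={}$W[1], every
core whose MinCSP has a constant-factor FPT approximation has a
near-unanimity polymorphism. Theorem \ref{main} gives the converse for
Mal'tsev languages. We do not know whether the converse holds for all
languages.

\end{document}
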